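\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\def\v{\varphi}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[A Berkson-Porta formula in strongly convex domains]{A Berkson-Porta formula at boundary regular fixed points in strongly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to smooth strongly convex domains of $\C^n$ the formula of Bracci, Contreras and D\'{\i}az-Madrigal for the infinitesimal generator of a semigroup at a boundary regular fixed point, together with its converse. No boundary regularity of the generator is assumed. The dilatation of the one-dimensional formula is replaced by a concave Hermitian quadratic polynomial, whose maximum is the dilatation of the semigroup. As a consequence we find the non-tangential behavior of the generator at every boundary regular fixed point, and we characterize these points as its regular null points.
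\end{abstract}

\maketitle

\section{Introduction}

This paper describes, in every dimension, the infinitesimal generators of the semigroups of holomorphic self-maps of a strongly convex domain which have a given boundary regular fixed point. We first recall the one-dimensional result and the notions needed to extend it. General references are \cite{Ab} and \cite{Sh}.

A holomorphic vector field $G:D\to\C^n$ on a bounded domain $D$ is an {\sl infinitesimal generator} if the solutions of $\dot z=G(z)$ exist in $D$ for all positive times. Its flow $(\Phi_t)$ is then a continuous semigroup of holomorphic self-maps of $D$. Let $D$ be strongly convex, with Kobayashi distance $k_D$ and a base point $z_0$. A point $\tau\in\de D$ is a {\sl boundary regular fixed point} (BRFP) of a holomorphic self-map $f$ if $f$ has non-tangential limit $\tau$ at $\tau$ and the {\sl boundary dilatation coefficient}
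\[
\liminf_{z\to\tau}\exp\big(2k_D(z_0,z)-2k_D(z_0,f(z))\big)
\]
is finite. It is a BRFP of $(\Phi_t)$ if it is one for every $\Phi_t$. In the unit disc $\D$, the formula of Berkson and Porta \cite{BP} was extended to all BRFPs in \cite[Theorem 1.3]{BCD1}:

\begin{theorem}[Bracci, Contreras, D\'{\i}az-Madrigal]\label{disc}
A holomorphic function $g:\D\to\C$ generates a semigroup having a BRFP at $1$ with coefficients $(e^{\lambda t})$ if and only if
\begin{equation}\label{one}
g(\zeta)=(\zeta-1)^2\left[p(\zeta)-\frac{\lambda}{2}\,\frac{1+\zeta}{1-\zeta}\right]
\end{equation}
for a (unique) holomorphic $p$ with $\Re p\geq0$ and $\angle\lim_{\zeta\to1}(\zeta-1)p(\zeta)=0$.
\end{theorem}

Formulas for several BRFPs in the disc were later given in \cite{GK} and \cite{CDG}. Here we keep one point and let the dimension be arbitrary.

From now on $D\subset\C^n$, $n\ge1$, is a bounded strongly convex domain with $C^\infty$ boundary and $\tau\in\de D$. We write $z=(z_1,z'')\in\C\times\C^{n-1}$, $X\cdot Y=\sum X_jY_j$ and $\la X,Y\ra=X\cdot\overline Y$. After a complex affine change of coordinates, $\tau=e_1=(1,0)$ and $D$ has a defining function $\rho$ with
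\[
\rho(z)=2\Re(z_1-1)+O(|z-\tau|^2),\qquad \rho_{z_j\bar z_l}(\tau)=\delta_{jl}\quad(j,l\geq2).
\]
The unit ball $\B^n$ is already in this form. The domain $D$ is foliated by complex geodesics $\v_w:\D\to D$, $w\in\C^{n-1}$, with $\v_w(1)=\tau$ and $\v_w'(1)=(1,w)$. Let $\pi_w:D\to\D$ be the Lempert left inverse of $\v_w$. The {\sl slices} of a holomorphic map $G:D\to\C^n$ are the functions
\[
g_w(\zeta):=d(\pi_w)_{\v_w(\zeta)}\big(G(\v_w(\zeta))\big),\qquad\zeta\in\D.
\]

Slices were introduced in \cite{BCD2}. There it is shown that a generator has a BRFP at $\tau$ if and only if all its slices have a BRFP at $1$, with dilatations bounded above. That a vector field with such slices is a generator was proved when $G$ is of class $C^1$ at $\tau$, see \cite[Theorem 3.11]{BCD2} and \cite[Proposition 3.8]{BS}. In the ball, Elin, Reich and Shoikhet \cite{ERS} found a radial condition which is sufficient for a BRFP. Bracci and Shoikhet \cite{BS} and Abate and Raissy \cite{AR} proved Julia-Wolff-Carath\'eodory theorems for generators, assuming growth conditions in Kor\'anyi regions which force $G$ to tend to $0$. None of these hypotheses on $G$ holds at every BRFP, and we shall use none of them. Our first result is valid at an arbitrary boundary point.

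\begin{proposition}\label{test}
A holomorphic map $G:D\to\C^n$ is an infinitesimal generator if and only if $g_w$ is an infinitesimal generator in $\D$ for every $w\in\C^{n-1}$.
\end{proposition}

The main result says that regularity of a single slice at $1$ already determines the form of all of them. In its statement, $\ell$ is the real affine map of $\C^{n-1}$ defined in \eqref{ell}. It depends only on the second order jet of $\de D$ at $\tau$, and $\ell(w)=-\overline w$ for the ball.

\begin{theorem}\label{main}
Let $G=(G_1,G''):D\to\C^n$ be holomorphic. The following are equivalent.
\begin{enumerate}
\item $G$ is an infinitesimal generator and $\liminf_{s\to1^-}|g_w(s)|/(1-s)<\infty$ for at least one $w$.
\item $G$ is an infinitesimal generator and $|G(z)|+|G_1(z)/(z_1-1)|$ is bounded along some sequence converging non-tangentially to $\tau$.
\item There are $c\in\R$, $a\in\C^{n-1}$, a positive semidefinite Hermitian matrix $Q$, and holomorphic functions $p_w:\D\to\C$ with $\Re p_w\geq0$ and $\angle\lim_{\zeta\to1}(\zeta-1)p_w(\zeta)=0$, such that for all $w$ and $\zeta$
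\begin{gather}
g_w(\zeta)=(\zeta-1)^2\left[p_w(\zeta)-\frac{\lambda(w)}{2}\,\frac{1+\zeta}{1-\zeta}\right],\label{repr}\\
\lambda(w)=c-2\Re\la a,w\ra-\la Qw,w\ra.\label{quad}
\end{gather}
\end{enumerate}
In this case $c,a,Q,p_w$ are unique and, as $z\to\tau$ non-tangentially,
\begin{equation}\label{jwc}
\begin{split}
G''(z)&=a+Qw+o(1),\\
\frac{G_1(z)}{z_1-1}&=\lambda(w)-\ell(w)\cdot(a+Qw)+o(1),\qquad\text{where } w=\frac{z''}{z_1-1}.
\end{split}
\end{equation}
Moreover, $G$ generates a semigroup with a BRFP at $\tau$ if and only if {\rm(3)} holds and $a+Qw_*=0$ for some $w_*\in\C^{n-1}$. The boundary dilatation coefficients are then $(e^{\lambda_*t})$, where
\[
\lambda_*=\max_w\lambda(w)=c+\la Qw_*,w_*\ra.
\]
\end{theorem}

For $n=1$ the data $a$ and $Q$ disappear and we recover Theorem \ref{disc}. In the ball every triple $(c,a,Q)$ occurs, and \eqref{jwc} can fail for restricted $K$-limits, so neither conclusion can be strengthened in these respects. We also obtain the following characterization, which in the disc goes back to \cite{CDP}.

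\begin{corollary}\label{null}
Let $G$ generate a semigroup $(\Phi_t)$ on $D$. Then $\tau$ is a BRFP of $(\Phi_t)$ if and only if there is a sequence converging non-tangentially to $\tau$ along which
\[
G(z)\to0\qquad\text{and}\qquad \frac{\Re G_1(z)}{\Re(1-z_1)}\ \text{ is bounded below}.
\]
In this case $G_1(z)/(z_1-1)\to\lambda_*$ along every such sequence, and the sequence can be chosen on a straight segment.
\end{corollary}

For the ball and the radius, the sufficiency is the theorem of \cite{ERS}. The condition becomes necessary once the direction of the segment is left free.

The paper is organized as follows. In the second section we prove a Julia type inequality which compares different slices. The third section contains the proofs of the results stated above. In the last section we make the formula explicit in the ball, find the sharp growth of $G$ in Kor\'anyi regions, and discuss Aleksandrov-Clark measures.

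\section{A Julia inequality along complex geodesics}

Put $P(\zeta):=\Re\frac{1+\zeta}{1-\zeta}$. We shall use the following known facts.

\smallskip
\noindent{\bf(F1)} (\cite{Le}, \cite[Chapter 2.6]{Ab}) Two distinct points of $D$ lie on a complex geodesic $\psi$, unique up to automorphisms of $\D$. It extends to a smooth embedding of $\oD$ which maps $\de\D$ into $\de D$ and is transversal to $\de D$. There is a unique holomorphic {\sl dual map} $\psi^*$, smooth on $\oD$, such that $\psi^*\cdot\psi'\equiv1$ and
\[
\psi^*(x)=x\,m(x)\,\de\rho(\psi(x)),\qquad x\in\de\D,
\]
with $m>0$. The Lempert left inverse $\pi:D\to\D$ is holomorphic and smooth on $\overline D$. It satisfies $\pi\circ\psi={\sf id}$, $d\pi_{\psi(\zeta)}=\psi^*(\zeta)$, and $|\pi|<1$ on $\overline D\setminus\psi(\de\D)$.

\smallskip
\noindent{\bf(F2)} (\cite{Le}, \cite[Lemma 3.2]{HW}) If $\psi_k$ are complex geodesics and the points $\psi_k(0)$ stay in a compact subset of $D$, then a subsequence of $(\psi_k,\psi_k^*)$ converges in $C^1(\oD)$ to a complex geodesic and its dual map.

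\smallskip
\noindent{\bf(F3)} (\cite{CHL}, \cite{BrPa}) The geodesics $\v_w$ can be chosen, and we do so, in such a way that $(\zeta,w)\mapsto\v_w(\zeta)$ is a homeomorphism of $(\oD\setminus\{1\})\times\C^{n-1}$ onto $\overline D\setminus\{\tau\}$. Every complex geodesic whose closure contains $\tau$ is a reparametrization of some $\v_w$.

\smallskip
\noindent{\bf(F4)} (\cite{BrPa}, \cite{BPT}) The function $u$ defined by $u(\v_w(\zeta))=P(\zeta)$ is $C^\infty$ on $\overline D\setminus\{\tau\}$. (The pluricomplex Poisson kernel is $-u$.)

\smallskip
\noindent{\bf(F5)} (\cite{BCD2}) Let $G$ be a generator and put
\[
\Lambda(z):=\frac{du_z(G(z))}{u(z)}.
\]
Then $\tau$ is a BRFP of the semigroup if and only if $\inf_D\Lambda>-\infty$. The coefficients are then $(e^{\lambda_*t})$ with $\lambda_*=-\inf_D\Lambda$.

\smallskip
\noindent{\bf(F6)} (\cite{BCD2}, \cite[Theorem 2.5]{Ca}) A holomorphic map $G$ is a generator if and only if $\psi^*\cdot(G\circ\psi)$ is a generator in $\D$ for every complex geodesic $\psi$.

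\smallskip
\noindent{\bf(F7)} (\cite{Sh}) A holomorphic function $\gamma$ is a generator in $\D$ if and only if
$\gamma(\zeta)=\gamma(0)-\overline{\gamma(0)}\zeta^2-\zeta q(\zeta)$ with $\Re q\geq0$. In particular, every generator satisfies
\begin{equation}\label{two}
\Re\gamma(s)\leq(1-s^2)\,\Re\gamma(0),\qquad 0<s<1.
\end{equation}

\smallskip
By (F2) and (F3), the pair $(\v_w,\v_w^*)$ depends continuously on $w$ in $C^1(\oD)$. For $X\in\C^n$ define vectors of $\C^{n-1}$ by
\[
SX:=\Big(\sum_{l=1}^n\rho_{z_jz_l}(\tau)X_l\Big)_{j\geq2},\qquad
L\overline X:=\Big(\sum_{l=1}^n\rho_{z_j\bar z_l}(\tau)\overline{X_l}\Big)_{j\geq2}.
\]
Then $L(0,\overline w)=\overline w$ and
\begin{equation}\label{grad}
\de\rho(\tau+X)=\big(1+O(|X|),\ SX+L\overline X+O(|X|^2)\big).
\end{equation}
We set
\begin{equation}\label{ell}
\ell(w):=Sv-L\overline v,\qquad v=(1,w).
\end{equation}
Let $\psi$ be a geodesic with $\psi(1)=\tau$ and $\psi'(1)=\kappa(1,w)$, $\kappa>0$. From $\psi^*\cdot\psi'\equiv1$ we get $m(1)=1/\kappa$. Differentiating the boundary formula for $\psi^*$ along $\de\D$ at $x=1$, we find
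\begin{equation}\label{dual}
\psi^*(1)=(1/\kappa,0),\qquad \frac{d\psi^*}{d\zeta}(1)=(\ast,\ell(w)),
\end{equation}
where the first entry of the derivative will not matter.

In particular $\pi_w\circ\v_{\tilde w}$ fixes $1$ with derivative $1$, for all $w,\tilde w$. Julia's lemma in the disc then gives
\begin{equation}\label{Ppi}
P\circ\pi_w\geq u\quad\text{in }D,\qquad\text{with equality on }\v_w(\D).
\end{equation}
So these two functions have the same differential along $\v_w(\D)$. Hence, for every holomorphic $G$,
\begin{equation}\label{slice}
(\de u\cdot G)(\v_w(\zeta))=\frac{g_w(\zeta)}{(1-\zeta)^2},\qquad
\Lambda(\v_w(\zeta))=\frac{2}{P(\zeta)}\,\Re\frac{g_w(\zeta)}{(1-\zeta)^2}.
\end{equation}

We say that a sequence $\{z_k\}\subset D$ has {\sl type} $(\xi,w_0)$ if
\[
\e_k:=\Re(1-z_{k,1})\to0\qquad\text{and}\qquad z_k=\tau-\e_k\big(\xi(1,w_0)+o(1)\big).
\]
Necessarily $\Re\xi=1$. Every sequence converging non-tangentially to $\tau$ has a subsequence of some type. Given a sequence of type $(\xi,w_0)$, we write $z_k=\v_{w_k}(\zeta_k)$ and put
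\[
b_k:=g_{w_k}(\zeta_k)/\e_k.
\]

\begin{proposition}\label{julia}
Let $G$ be an infinitesimal generator and let $\{z_k\}$ have type $(\xi,w_0)$. Denote by $R_k$ any quantity of the form $O(|G_1(z_k)|)+o(1+|G''(z_k)|)$. Then
\begin{equation}\label{bk}
b_k=\frac{G_1(z_k)}{\e_k}-\xi\,\ell(w_0)\cdot G''(z_k)+R_k,
\end{equation}
and for every fixed $w\in\C^{n-1}$ and $y\in\v_w(\D)$,
\begin{equation}\label{key}
\Re b_k+2\Re\la G''(z_k),w-w_0\ra\leq\Lambda(y)+R_k.
\end{equation}
\end{proposition}

The idea of sending one point of a two-point inequality to the boundary comes from \cite{ERS}. Here we keep the term containing $G''$, which vanishes under the hypothesis made there. We first locate the points $z_k$ on their slices.

\begin{lemma}\label{locate}
If $\{z_k\}$ has type $(\xi,w_0)$, then $w_k\to w_0$ and $\zeta_k=1-\e_k(\xi+o(1))$.
\end{lemma}

\begin{proof}
The continuous maps $T_k(\eta,w):=\big(\tau-\v_w(1-\e_k\eta)\big)/\e_k$ converge, uniformly near $(\xi,w_0)$, to the local diffeomorphism $(\eta,w)\mapsto\eta(1,w)$. Let $U$ be any small closed ball centered at $(\xi,w_0)$. By degree theory, $T_k(U)$ contains a fixed neighborhood of $\xi(1,w_0)$ for large $k$, so it contains $(\tau-z_k)/\e_k$. By the injectivity in (F3), $\big((1-\zeta_k)/\e_k,w_k\big)\in U$ for large $k$.
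\end{proof}

\begin{proof}[Proof of Proposition \ref{julia}]
By Lemma \ref{locate} and \eqref{dual},
\[
\v_{w_k}^*(\zeta_k)=\big(1+O(\e_k),\ -\e_k(\xi\ell(w_0)+o(1))\big),
\]
which gives \eqref{bk}.

Put $v=(1,w)$ and $v_0=(1,w_0)$. Let $\psi_k$ be the geodesic with $\psi_k(0)=y$ and $\psi_k(s_k)=z_k$, where $0<s_k<1$. Then $s_k\to1$, so every limit $\psi$ given by (F2) has $\psi(0)=y$ and $\psi(1)=\tau$. By (F3) there is only one such geodesic, and it is a reparametrization of $\v_w$. Thus $(\psi_k,\psi_k^*)\to(\psi,\psi^*)$ in $C^1(\oD)$, and $\psi'(1)=\kappa v$ with $\kappa>0$.

The point $x_k:=\psi_k(1)\in\de D$ satisfies
\[
x_k-\tau=-\e_k(\xi v_0+o(1))+(1-s_k)(\kappa v+o(1)).
\]
Since $\rho(x_k)=0$, the real part of the first coordinate of this vector is $O(|x_k-\tau|^2)$. Therefore
\[
\kappa(1-s_k)/\e_k\to1,\qquad x_k-\tau=\e_k\big(v-\xi v_0+o(1)\big).
\]
We have $\psi_k^*(1)=m_k\,\de\rho(x_k)$ with $m_k>0$ and $m_k\to1/\kappa$. Also
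\[
\psi_k^*(s_k)=\psi_k^*(1)-(1-s_k)\Big(\frac{d\psi^*}{d\zeta}(1)+o(1)\Big).
\]
By \eqref{grad} and \eqref{dual}, the first component of $\psi_k^*(s_k)/m_k$ is $1+O(\e_k)$. The other components, divided by $\e_k$, converge to
\begin{align*}
S(v-\xi v_0)+L\big(\overline v-\overline\xi\,\overline{v_0}\big)-(Sv-L\overline v)
&=-\xi\ell(w_0)+L\big(2\overline v-(\xi+\overline\xi)\overline{v_0}\big)\\
&=-\xi\ell(w_0)+2\,\overline{(w-w_0)}.
\end{align*}
Put $\gamma_k:=\psi_k^*\cdot(G\circ\psi_k)$. Comparing with \eqref{bk}, we obtain
\[
\frac{\gamma_k(s_k)}{m_k\e_k}=b_k+2\la G''(z_k),w-w_0\ra+R_k.
\]
By (F6) and \eqref{two}, the real part of the left-hand side is at most
\[
\frac{1-s_k^2}{m_k\e_k}\,\Re\gamma_k(0)=2\Re\big(\psi^*(0)\cdot G(y)\big)+o(1).
\]
Finally, let $\pi$ be the left inverse of $\psi$. It is the composition of $\pi_w$ with an automorphism of $\D$ fixing $1$, so $P\circ\pi$ is a constant multiple of $P\circ\pi_w$. By \eqref{Ppi} and $\pi(y)=0$,
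\[
\Lambda(y)=d(\log P\circ\pi)_y(G(y))=2\Re\big(\psi^*(0)\cdot G(y)\big).
\]
This proves \eqref{key}.
\end{proof}

\begin{corollary}\label{bounded}
In the setting of Proposition \ref{julia}, suppose that $\{b_k\}$ is bounded. Then $\{G''(z_k)\}$ is bounded and $G_1(z_k)=O(\e_k)$. If $(b,V)$ is a cluster point of $\{(b_k,G''(z_k))\}$, then
\begin{equation}\label{support}
\Lambda(y)\geq\Re b+2\Re\la V,w-w_0\ra\qquad\text{for all }w\in\C^{n-1},\ y\in\v_w(\D).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{bk} we have $|G_1(z_k)|\leq C\e_k(1+|G''(z_k)|)$, so $R_k=o(1+|G''(z_k)|)$. Apply \eqref{key} with $w-w_0$ equal to $\pm1$ and $\pm i$ times each vector of the standard basis of $\C^{n-1}$. This gives $|G''(z_k)|\leq C+o(|G''(z_k)|)$. Hence $G''(z_k)$ is bounded and $R_k\to0$. Passing to the limit in \eqref{key} gives \eqref{support}.
\end{proof}

\section{The slice criterion and the representation formula}

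To prove Proposition \ref{test} we show that $G$ has polynomial growth near $\de D\setminus\{\tau\}$. This lets us pass from the geodesics through $\tau$ to all the others by means of boundary distributions. We need two lemmas.

\begin{lemma}\label{herg}
Let $\gamma$ be a generator in $\D$ and let $M=|\gamma(0)|+|\gamma'(0)|$. Then $|\gamma(\zeta)|\leq CM/(1-|\zeta|)$ in $\D$, with $C$ an absolute constant. Moreover, for every $\eta>0$ there is $C_\eta$ such that
\[
\Re\frac{\gamma(\zeta)}{(1-\zeta)^2}\geq-C_\eta M(1-|\zeta|)\qquad\text{whenever }|1-\zeta|\geq\eta.
\]
\end{lemma}

\begin{proof}
In (F7) write $q=i\beta+\int K_x\,d\sigma(x)$, where $K_x(\zeta)=\frac{x+\zeta}{x-\zeta}$ and $\sigma$ is a positive measure on $\de\D$. Since $q(0)=-\gamma'(0)$, we have $|\beta|+\|\sigma\|\leq2M$. The first estimate follows, and it implies the second one when $1-|\zeta|\geq\eta/4$.

The function $\chi(\zeta):=-\zeta/(1-\zeta)^2$ is positive on $\de\D\setminus\{1\}$, and
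\[
\frac{\gamma(\zeta)}{(1-\zeta)^2}=\frac{\gamma(0)-\overline{\gamma(0)}\zeta^2-i\beta\zeta}{(1-\zeta)^2}+\int\chi(\zeta)K_x(\zeta)\,d\sigma(x).
\]
For $|x-1|\geq\eta/2$ we subtract from the integrand the function $\chi(x)K_x(\zeta)$, which has positive real part. This removes the pole at $\zeta=x$. What remains of the right-hand side is holomorphic near the set $\{\zeta\in\oD:|1-\zeta|\geq3\eta/4\}$. On this set its derivative is bounded by $C_\eta M$, and it is purely imaginary where $|\zeta|=1$. Integrating along radii, we see that its real part is at least $-C_\eta M(1-|\zeta|)$ when $|1-\zeta|\geq\eta$ and $1-|\zeta|<\eta/4$.
\end{proof}

\begin{lemma}\label{growth}
Let $N$ be a $\C^n$-valued map on the closed ball $U$ of center $z$ and radius $R$, with $C^2$ norm at most $C_0$. Suppose that, at each point of $U$,
\begin{equation}\label{span}
|N\cdot X|+\sum_{j=1}^n\Big|\frac{\de N}{\de\bar z_j}\cdot X\Big|\geq c_0|X|\qquad\text{for all }X\in\C^n,
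\end{equation}
where $c_0>0$. There are $R_0,C>0$, depending only on $n,c_0,C_0$, such that if $R\leq R_0$, then every $G$ holomorphic near $U$ satisfies $|G(z)|\leq CR^{-1}\sup_U|N\cdot G|$.
\end{lemma}

\begin{proof}
We may assume $G(z)\neq0$. Let $y\in U$ maximize $(R-|y-z|)|G(y)|$ and put $d=(R-|y-z|)/2$. Then $R|G(z)|\leq2d|G(y)|$, and $|G|\leq2|G(y)|$ on the ball of center $y$ and radius $d$. Expand $N$ to first order at $y$. Since $G$ is holomorphic,
\[
\frac1{2\pi}\int_0^{2\pi}(N\cdot G)(y+de^{i\theta}e_j)\,e^{i\theta}d\theta=d\,\frac{\de N}{\de\bar z_j}(y)\cdot G(y)+O(d^2|G(y)|).
\]
By \eqref{span}, $c_0d|G(y)|\leq(d+n)\sup_U|N\cdot G|+Cd^2|G(y)|$. For small $R_0$ the last term is absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
Necessity is contained in (F6). Suppose that all the $g_w$ are generators. By (F3) and (F6), it is enough to show that $\gamma:=\psi^*\cdot(G\circ\psi)$ is a generator for every geodesic $\psi$ with $\tau\notin K:=\psi(\de\D)$. For $n=1$ there is no such geodesic, so let $n\geq2$.

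By (F4), $-u$ is a smooth defining function of $D$ near $K$; its gradient does not vanish there because that of $P$ does not. Let $\delta$ denote the distance to $\de D$. By (F3), the points of $D$ near $K$ have the form $\v_w(\zeta)$ with $w$ in a compact set and $|1-\zeta|\geq\eta$ for some $\eta>0$. At these points $1-|\zeta|$, $u$ and $\delta$ are comparable. Moreover $|g_w(0)|+|g_w'(0)|$ is continuous in $w$. So Lemma \ref{herg} and \eqref{slice} give
\begin{equation}\label{inward}
|\de u\cdot G|\leq C/\delta,\qquad\Re(\de u\cdot G)\geq-C\delta\qquad\text{near }K.
\end{equation}
The Levi form of $\de D$ is non-degenerate, so $N=\de u$ satisfies \eqref{span} on $K$, and hence near $K$. Lemma \ref{growth} with $R=\delta(z)/2$ yields $|G|\leq C/\delta^2$ near $K$.

Thus $F:=G\circ\psi$ satisfies $|F(\zeta)|\leq C(1-|\zeta|)^{-2}$. Its Taylor coefficients grow polynomially, so as $s\to1^-$ the functions $x\mapsto F(sx)$ converge to a distribution $F^b$ on $\de\D$. The functions $\de u(\psi(sx))$ and $\psi^*(sx)$ converge in $C^\infty(\de\D)$. By \eqref{inward}, the distribution $\Re\big(\de u(\psi(x))\cdot F^b\big)$ is non-negative. On $\de\D$, the map $\overline x\,\psi^*(x)$ is a smooth negative multiple of $\de u(\psi(x))$. Therefore $\Re\big(\overline x\,\psi^*(x)\cdot F^b\big)\leq0$.

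Now consider the holomorphic function
\[
q(\zeta):=\big(\gamma(0)-\overline{\gamma(0)}\zeta^2-\gamma(\zeta)\big)/\zeta.
\]
The boundary distribution of $\Re q$ is $-\Re\big(\overline x\,\psi^*(x)\cdot F^b\big)\geq0$. Testing it against Poisson kernels gives $\Re q\geq0$ in $\D$. By (F7), $\gamma$ is a generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1) or (2). In either case there is a sequence of some type for which $\{b_k\}$ is bounded. Under (1) we take it on the given slice, and under (2) we use \eqref{bk}. We prove (3) and \eqref{jwc} in four steps.

\smallskip
{\sl Step 1: the formula on each slice.} By Corollary \ref{bounded}, $\Lambda$ is bounded below on each disc $\v_w(\D)$. Define
\[
\lambda(w):=-\inf_{\v_w(\D)}\Lambda\in\R,\qquad
p_w(\zeta):=\frac{g_w(\zeta)}{(1-\zeta)^2}+\frac{\lambda(w)}2\,\frac{1+\zeta}{1-\zeta}.
\]
By \eqref{slice}, $\Re p_w\geq0$ and $\inf(\Re p_w)/P=0$. Thus the Herglotz measure $\sigma_w$ of $p_w$ has no atom at $1$, and so $\angle\lim_{\zeta\to1}(\zeta-1)p_w(\zeta)=0$. This is \eqref{repr}, and it implies
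\begin{equation}\label{lam}
\angle\lim_{\zeta\to1}\frac{g_w(\zeta)}{\zeta-1}=\lambda(w).
\end{equation}

\smallskip
{\sl Step 2: $\lambda$ is concave.} Fix any $w_0$ and take $z_k=\v_{w_0}(1-1/k)$. By \eqref{lam}, $b_k\to-\lambda(w_0)$. Corollary \ref{bounded} provides $V\in\C^{n-1}$ such that
\begin{equation}\label{super}
\lambda(w)\leq\lambda(w_0)-2\Re\la V,w-w_0\ra\qquad\text{for all }w.
\end{equation}
So $\lambda$ has a supporting affine function at every point. Hence it is concave, and in particular continuous.

\smallskip
{\sl Step 3: arbitrary non-tangential sequences.} Let $\{z_k\}$ have type $(\xi,w_0)$. By Lemma \ref{locate} and Step 2, $p_{w_k}\to p_{w_0}$ locally uniformly. Hence $\sigma_{w_k}\to\sigma_{w_0}$ in the weak$^*$ topology. Since $\zeta_k\to1$ non-tangentially, the functions $x\mapsto|(\zeta_k-1)K_x(\zeta_k)|$ are uniformly bounded. They tend to $0$ uniformly outside any closed arc $I$ centered at $1$. Therefore
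\[
\limsup_{k\to\infty}|(\zeta_k-1)p_{w_k}(\zeta_k)|\leq C\sigma_{w_0}(I),
\]
and the right-hand side is arbitrarily small. By \eqref{repr},
\begin{equation}\label{blim}
b_k\to-\xi\lambda(w_0).
\end{equation}
As $\Re\xi=1$, Corollary \ref{bounded} shows that $\{G''(z_k)\}$ is bounded and that each of its cluster points $V$ satisfies \eqref{super}.

\smallskip
{\sl Step 4: $\lambda$ is quadratic.} On any given ball of $\C^{n-1}$, the maps $w\mapsto G''(\tau-\e(1,w))$ are defined and holomorphic for small $\e>0$. By Step 3 they are uniformly bounded there as $\e\to0$. By Montel's theorem, along some sequence $\e\to0$ they converge to an entire map $V(w)$. By Step 3 again, \eqref{super} holds with $V=V(w_0)$ for every $w_0$. Exchanging the roles of $w$ and $w_0$, we get
\[
-2\Re\la V(w),w-w_0\ra\leq\lambda(w)-\lambda(w_0)\leq-2\Re\la V(w_0),w-w_0\ra.
\]
Since $V$ is continuous, $\lambda$ is differentiable and $\de\lambda/\de\overline w=-V$. Since $V$ is holomorphic, $\lambda$ is smooth and $\de^2\lambda/\de\overline w_j\de\overline w_l=0$. Since $\lambda$ is real, also $\de^2\lambda/\de w_j\de w_l=0$. Hence all third derivatives of $\lambda$ vanish, and $\lambda$ has the form \eqref{quad} with $Q$ Hermitian. Concavity gives $Q\geq0$. This proves (3).

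The only vector satisfying \eqref{super} is now $V=a+Qw_0$. Thus $G''(z_k)\to a+Qw_0$ for every sequence of type $(\xi,w_0)$. We have $G_1(z_k)\to0$ by Corollary \ref{bounded}, and $z_{k,1}-1=-\e_k(\xi+o(1))$. So \eqref{bk} and \eqref{blim} give
\[
\frac{G_1(z_k)}{z_{k,1}-1}\to\lambda(w_0)-\ell(w_0)\cdot(a+Qw_0).
\]
Every non-tangential sequence has a subsequence of some type, and \eqref{jwc} follows.

\smallskip
Conversely, assume (3). Each $g_w$ is a generator by Theorem \ref{disc}, so $G$ is a generator by Proposition \ref{test}. Formula \eqref{repr} implies \eqref{lam}, which gives both (1) and the uniqueness of $c,a,Q,p_w$. By the first part of the proof \eqref{jwc} holds, and it gives (2).

It remains to characterize BRFPs. If $\tau$ is a BRFP, then $\Lambda$ is bounded below by (F5). The argument of Step 1 then gives \eqref{lam}, hence (1), and hence (3). Whenever (3) holds, Step 1 shows that $-\inf_D\Lambda=\sup_w\lambda(w)$. The polynomial \eqref{quad} is bounded above if and only if $a$ is orthogonal to $\ker Q$, that is, if and only if $a+Qw_*=0$ has a solution. In that case
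\[
\lambda(w)=c+\la Qw_*,w_*\ra-\la Q(w-w_*),w-w_*\ra,
\]
and (F5) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{null}]
Let $\tau$ be a BRFP. By \eqref{jwc}, the condition holds on the segment $\tau-\e(1,w_*)$. Moreover, suppose that $G\to0$ along a sequence of type $(\xi,w_0)$. Then $a+Qw_0=0$, so $G_1/(z_1-1)\to\lambda(w_0)=\lambda_*$ along it.

Conversely, let $\{z_k\}$ be a sequence as in the statement. We may assume that it has a type. Since $G(z_k)\to0$, we have $R_k\to0$. So \eqref{bk} and \eqref{key} give
\[
\Lambda(y)\geq\limsup_{k\to\infty}\frac{\Re G_1(z_k)}{\e_k}>-\infty\qquad\text{for all }y\in D,
\]
and $\tau$ is a BRFP by (F5).
\end{proof}

\section{Final Remarks}

\noindent{\bf 1.} In the ball every triple $(c,a,Q)$ with $Q\geq0$ occurs. Consider
\[
X(z)=\frac c2(z_1z-e_1)+\big(-\la z'',a\ra,\ z_1a\big),\qquad Y(z)=\Big(0,\ \frac{Qz''}{z_1-1}\Big).
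\]
The field $X$ is tangent to the sphere, so it generates a group of automorphisms. The field $Y$ is a generator because $\Re\la Y(z),z\ra\leq0$. Generators form a convex cone, and by \eqref{jwc} the data of $X+Y$ are $(c,a,Q)$. Fields like $Y$ already appear among the examples of \cite{BCD2} and \cite{BS}. They show that $\lambda(w)$ need not be bounded below.

If $Q=0$ and $a\neq0$, then every slice has a BRFP at $1$, but $\tau$ is not a BRFP. If $Q$ is the identity and $a\neq0$, then $\tau$ is a BRFP, the radial limit of the generator is $(0,a)\neq0$, and $\lambda_*=\lambda(0)+|a|^2$. So the segment in Corollary \ref{null} cannot always be taken normal to the boundary.

Subtracting $X$ from any generator on $\B^n$ with data $(c,a,Q)$ leaves a generator with data $(0,0,Q)$. Thus every generator on $\B^n$ satisfying Theorem \ref{main}(1) is the sum of a generator of automorphisms and a generator having a BRFP at $\tau$ with all coefficients equal to $1$. For $n=1$ this is the decomposition found in \cite{BCD1}.

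\medskip
\noindent{\bf 2.} For $n\geq2$ the functions $p_w$ are not independent, since they come from one holomorphic map. In the ball their dependence can be described exactly. In the coordinates
\[
Z=\frac{1+z_1}{1-z_1},\qquad w=\frac{z''}{z_1-1}
\]
we have $u=\Re Z-|w|^2$, and $\B^n$ becomes the Siegel domain $\{u>0\}$. A vector field with components $(A,B)$ in these coordinates has
\begin{equation}\label{AB}
G_1=\frac{2A}{(Z+1)^2},\qquad G''=wG_1-\frac{2B}{Z+1},\qquad 2\,\de u\cdot G=A-2\,\overline w\cdot B.
\end{equation}

\begin{proposition}\label{ball}
Let $\lambda\in\R$. The generators on $\B^n$ having a BRFP at $e_1$ with coefficients $(e^{\lambda t})$ are exactly the fields
\[
A=p-\overline w\cdot\frac{\de p}{\de\overline w}-\lambda Z,\qquad B=-\frac12\,\frac{\de p}{\de\overline w}-\frac\lambda2\,w,
\]
where $p$ is a smooth function on $\{u>0\}$ such that
\[
\frac{\de p}{\de\overline Z}=0,\qquad\frac{\de^2p}{\de\overline w_j\de\overline w_l}=0\ \text{ for all }j,l,\qquad\inf\frac{\Re p}{u}=0.
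\]
The function $p$ is unique.
\end{proposition}

\begin{proof}
The formulas above and $p=A-2\,\overline w\cdot B+\lambda(Z-|w|^2)$ are mutually inverse maps between holomorphic fields and solutions of the two differential equations. By \eqref{AB}, $(\Re p)/u=\Lambda+\lambda$. If $\Lambda$ is bounded below, then every slice has the form \eqref{one}, as in Step 1. So the field is a generator by Theorem \ref{disc} and Proposition \ref{test}. Now apply (F5).
\end{proof}

\noindent{\bf 3.} In the Kor\'anyi regions $\{u\geq|Z+1|/M\}$ of the ball, the generator can be much larger than in cones.

\begin{proposition}
Let $G$ be a generator on $\B^n$ satisfying Theorem \ref{main}{\rm(1)}. Then in every Kor\'anyi region with vertex $e_1$,
\[
G_1(z)=O(1),\qquad G''(z)=O(|1-z_1|^{-1/2}).
\]
For $n\geq2$ neither $O$ can be replaced by $o$, even if $e_1$ is a BRFP and $G$ vanishes on the radius.
\end{proposition}

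\begin{proof}
By \eqref{jwc} and \eqref{AB}, $A$ and $B$ are $O(R)$ on the set $\{|Z-R|\leq R/2,\ |w|\leq1\}$ as $R\to\infty$. The maps $(Z,w)\mapsto(RZ,\sqrt R\,w)$ are automorphisms, so the fields
\[
\big(R^{-2}A(RZ,\sqrt R\,w),\ R^{-3/2}B(RZ,\sqrt R\,w)\big)
\]
are generators. By the Cauchy estimates, their values and differentials at $(Z,w)=(1,0)$ are bounded as $R\to\infty$.

A family of generators $H$ on $\B^n$ with $H(0)$ and $dH_0$ bounded is locally uniformly bounded. Indeed, Lemma \ref{herg}, applied on the discs through $0$, bounds $\la H(z),z\ra$ on compact sets, and Lemma \ref{growth} with $N(z)=\overline z$ then bounds $H$.

For $(Z,w)$ in a Kor\'anyi region and $R=|Z+1|$, the point $(Z/R,w/\sqrt R)$ stays in a compact subset of the Siegel domain. Hence $A=O(R^2)$, $B=O(R^{3/2})$ and $w=O(R^{1/2})$. The estimates follow from \eqref{AB}.

For the sharpness take $n=2$, $\lambda=0$ and $p=Z|w|^2+w^4$; for $n>2$ use the same function of the first coordinate of $w$. Since $\Re p=u|w|^2+|w|^4+\Re w^4\geq0$ and $p=0$ for $w=0$, Proposition \ref{ball} gives a generator with a BRFP at $e_1$. Explicitly,
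\[
G_1(z)=\frac{z_2^4}{2(1-z_1)^2},\qquad G_2(z)=\frac{z_2}{z_1-1}\Big(G_1(z)+\frac{1+z_1}2\Big).
\]
It vanishes for $z_2=0$. The curve $(s,\sqrt{1-s})$, $1/2\leq s<1$, lies in a Kor\'anyi region, and on it $G_1=1/2$ and $|G_2|\geq(1-s)^{-1/2}$.
\end{proof}

In this example $G_1/(z_1-1)$ is unbounded even on the special restricted curve $(s,(1-s)^{2/3})$, so it has no finite restricted $K$-limit. The theorems of \cite{BS} and \cite{AR} assume that this quotient is bounded in Kor\'anyi regions. The example shows that this assumption does not follow from the hypotheses of \cite{ERS}, as was suspected in the introduction of \cite{AR}.

\medskip
\noindent{\bf 4.} Theorem \ref{disc} was derived in \cite{BCD1} from the weak$^*$ differentiability of Aleksandrov-Clark measures. This property also extends to $D$, and it characterizes BRFPs. Fix $w$ and put $f_t:=\pi_w\circ\Phi_t\circ\v_w$. Let $\mu_t$ be the Aleksandrov-Clark measure of $f_t$ at $1$, that is, the positive measure on $\de\D$ whose Poisson integral is $P\circ f_t$.

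\begin{proposition}
The measures $(\mu_t-\delta_1)/t$ converge in the weak$^*$ topology as $t\to0^+$ if and only if $\tau$ is a BRFP of $(\Phi_t)$. The limit is $-\lambda(w)\delta_1+2\sigma_w$, where $\sigma_w$ is the Herglotz measure of $p_w$.
\end{proposition}

\begin{proof}
Let $\tau$ be a BRFP. We argue as in \cite{BCD1}. By (F5), $u\circ\Phi_t\geq e^{-\lambda_*t}u$, so \eqref{Ppi} gives $P\circ f_t\geq e^{-\lambda_*t}P$. Thus the measures $(\mu_t-e^{-\lambda_*t}\delta_1)/t$ are positive. By \eqref{repr}, their Poisson integrals converge to $2\Re p_w+(\lambda_*-\lambda(w))P$. Hence they converge weak$^*$ to $2\sigma_w+(\lambda_*-\lambda(w))\delta_1$, which gives the stated limit.

Conversely, weak$^*$ convergence implies $\|\mu_t-\delta_1\|=O(t)$ by the Banach-Steinhaus theorem. So $\mu_t(\{1\})>0$ for small $t$, and then $1$ is a BRFP of $f_t$. By (F1), $\Phi_t(\v_w(s))\to\tau$ as $s\to1^-$. With $z_0=\v_w(0)$, the difference
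\[
k_D(z_0,\v_w(s))-k_D\big(z_0,\Phi_t(\v_w(s))\big)\leq k_\D(0,s)-k_\D(0,f_t(s))
\]
is bounded above. By Julia's lemma in strongly convex domains (\cite{Ab}, \cite{BCD2}), $\tau$ is a BRFP of $\Phi_t$ and $\inf(u\circ\Phi_t)/u>0$. The last property passes to compositions, so $\tau$ is a BRFP of $\Phi_t$ for all $t$.
\end{proof}

If the limit is written as $-\lambda_*\delta_1+\mu$, as in \cite{BCD1}, then the positive measure $\mu$ has mass $\la Q(w-w_*),w-w_*\ra$ at the point $1$. In the disc this mass is always zero.

\end{document}
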